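\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Ga}{\Gamma_{\fa}}
\newcommand{\Ginf}{\Gamma_{\fa,\infty}}
\newcommand{\Sie}{\mathcal{S}}
\newcommand{\sMatrix}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
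\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Green functions via the maximum principle]{Automorphic Green functions on Hilbert modular surfaces via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Buck's theorem that the automorphic Green function of a Hirzebruch--Zagier divisor is a pre-log-log Green function on the Hirzebruch compactification, with explicit multiplicities along the boundary. It covers all discriminants and all fractional ideals. The Fourier expansion of the Green function is replaced by the observation that an integrable harmonic function on a cusp is bounded. We also recover the almost everywhere convergence and the integrability of the generating series of the Green functions, and improve the underlying $L^1$ bound from $O(m^2\log m)$ to $O(m^{1+\epsilon})$.
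\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The generating series of the Hirzebruch--Zagier divisors on a compactified Hilbert modular surface is a modular form of weight~$2$, provided that suitable boundary components are added to the divisors (cf.~\cite{HZ}). For an arithmetic version of this theorem each divisor needs a Green function whose behavior at the boundary is under control. Bruinier \cite{Br} constructed the automorphic Green functions by regularizing a Poincar\'e series at $s=1$. For prime discriminant, Bruinier, Burgos Gil and K\"uhn \cite{BBK} showed that they fit into the arithmetic intersection theory of \cite{BKK}. Buck \cite{Bu} treated the Green functions $\Phi(\fa,m,z)$ on the surfaces $X(\fa)$ attached to arbitrary ideals and determined the boundary multiplicities. For orthogonal Shimura varieties, Bruinier and Zemel \cite{BZ} obtained the boundary behavior by expanding regularized theta lifts.

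The proofs in \cite{BBK} and \cite{Bu} go through the Fourier expansion. One expresses its coefficients by Bessel functions and exponential sums, continues them to $s=1$, evaluates a Dirichlet series of representation numbers to find the pole, and then examines each type of term at the boundary. The present proof needs none of these steps.

Section~\ref{sec-pre} fixes the notation and lists the standard analysis we use. In Section~\ref{sec-reg} we construct $\Phi(\fa,m,z)$ from an elementary lattice point count and the spectral gap of $X(\fa)$, both of which we prove. The construction shows that $\Phi(\fa,m,z)$ is integrable and has constant Laplacian $q_m$. In Section~\ref{sec-cusp} we add $q_m\log(y_1y_2)$ and the logarithm of a local Borcherds product. The sum is harmonic and integrable near the cusp, so the maximum principle forces it to be bounded. This gives the main theorem, which is \cite[Theorem~1.1]{Bu}.

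\begin{theorem}[cf.~Theorem~\ref{thm-green}]\label{intro-green}
Let $\fa$ be a fractional ideal of a real quadratic field and let $m\in\N$. On the Hirzebruch compactification $\overline{X(\fa)}$, the completed Hirzebruch--Zagier divisor $Z(\fa,m)$ has $\Phi(\fa,m,z)$ as a pre-log-log Green function.
\end{theorem}

The second main result of \cite{Bu} concerns the generating series of the Green functions. It rests on the bound $O(m^2\log m)$ for their $L^1$ norms, whose proof uses a second Fourier expansion and estimates deferred to Buck's dissertation. In Section~\ref{sec-int} we read off a stronger bound from our construction.

\begin{theorem}[cf.~Theorem~\ref{thm-int} and Corollary~\ref{cor-series}]\label{intro-series}
For every $\epsilon>0$ we have
\[
\int_{X(\fa)}|\Phi(\fa,m,z)|\,\omega^2=O(m^{1+\epsilon}).
\]
Hence, for $|\xi|<1$ the series $\sum_{m\ge1}\Phi(\fa,m,z)\xi^m$ is absolutely convergent almost everywhere, and its sum lies in $L^1(X(\fa))$.
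\end{theorem}

The paper \cite{Bu} also contains explicit Fourier coefficients, the continuation to $\Re(s)>3/4$, and a divisor sum formula for the volumes of the divisors, which yields the modularity of the integrated series. The two theorems do not depend on these results, and we do not reprove them.

Several ingredients come from earlier work. The spectral approach to automorphic Green functions is due to Oda and Tsuzuki \cite{OT}, and \cite{BK} records Tsuzuki's remark that it gives continuation and integrability. Continuing a Poincar\'e series by a recursion from $s+1$ to $s$ is Selberg's method \cite{Se}. Cai, Tian and Yin \cite{CTY} construct Green currents on compact Shimura varieties by Laplace transforms of heat kernels. We split off a smooth leading term as in \cite[Section~4]{Bu} and unfold as in \cite[Section~3.2]{BBK} and \cite[Section~5]{Bu}. Local Borcherds products go back to Bruinier and Freitag \cite{BF}, and ours is the one of \cite[Section~3.3]{Bu}. Growth estimates in the spirit of Lemma~\ref{lem-max} are known for potentials of Poincar\'e type metrics \cite[Section~1.4]{Au}. What we add is the deduction of the boundary behavior from integrability alone, and the improved bound in $m$.

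\section{Preliminaries}\label{sec-pre}

\subsection{The number field and its lattices}

Let $K\subset\R$ be a real quadratic field with discriminant $D$, different $\fd$, conjugation $\lambda\mapsto\lambda'$ and fundamental unit $\varepsilon_0>1$. We fix a fractional ideal $\fa$ and put
\[
\Ga=\begin{pmatrix}\OK&\fa^{-1}\\ \fa&\OK\end{pmatrix}\cap\SL_2(K),\qquad X=X(\fa)=\Ga\backslash\HH^2 .
\]
For $z\in\HH^2$ we write $z_j=x_j+iy_j$ and $t=y_1y_2$. Further, $\tr(\lambda z)=\lambda z_1+\lambda'z_2$ and $e(w)=e^{2\pi iw}$. The symbols $\ll$ and $\asymp$ denote inequalities up to constant factors. These may always depend on $K$ and $\fa$, and in Section~\ref{sec-cusp} also on $m$.

For $m\in\N$ let $M=mN(\fa)/D$ and
\[
L_m(\fa)=\left\{A=\sMatrix{a}{\lambda'}{\lambda}{b}:\ a\in\Z,\ b\in N(\fa)\Z,\ \lambda\in\fa\fd^{-1},\ ab-\lambda\lambda'=M\right\}.
\]
We set
\[
p_A(z)=bz_1z_2-\lambda z_1-\lambda'z_2+a,\qquad g(A,z)=\frac{|p_A(z)|^2}{4t\det(A)} .
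\]
The index set used in \cite{Bu} is $N(\fa)^{-1}L_m(\fa)$. The scaling does not affect $g$. From $p_A(z)=(1,-z_1)A(1,-z_2)^\top$ we get $g(\gamma A\gamma'^\top,\gamma z)=g(A,z)$ for $\gamma\in\SL_2(K)$.

We need two descriptions of $g$. First, $g=|z_1-w|^2/(4y_1\Im w)$ with $w=(\lambda'z_2-a)/(bz_2-\lambda)\in\HH$. Thus $1+2g$ is the hyperbolic cosine of the distance from $z_1$ to $w$, and similarly with the variables exchanged. The radial form of the hyperbolic Laplacian therefore gives
\begin{equation}\label{radial}
\Delta f(g)=\frac{d}{dg}\Big(g(1+g)\frac{df}{dg}\Big),\qquad\text{where}\quad \Delta=\frac12\sum_{j=1}^2y_j^2(\partial_{x_j}^2+\partial_{y_j}^2).
\end{equation}
Second, splitting $p_A(z)$ into real and imaginary part and using $(bx_2-\lambda)(bx_1-\lambda')=bp_A(x)-M$, we find
\begin{equation}\label{squares}
2M(1+2g)=b^2t+\frac{y_1}{y_2}(bx_2-\lambda)^2+\frac{y_2}{y_1}(bx_1-\lambda')^2+\frac{p_A(x)^2}{t}.
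\end{equation}

\subsection{Hilbert modular surfaces and their cusps}

We use the metric $2\sum_j|dz_j|^2/y_j^2$, whose Laplacian is $\Delta$. Integrals and $L^p$ norms on $X$ refer to $\omega^2=2\eta_1\eta_2$, where $\eta_j=dx_jdy_j/(4\pi y_j^2)$.

The stabilizer $\Ginf$ acts by $z\mapsto(\varepsilon_0^{2n}z_1+\mu,\varepsilon_0^{-2n}z_2+\mu')$ with $n\in\Z$ and $\mu\in\fa^{-1}$. In the coordinates $t$, $\theta=\log(y_1/y_2)$ and $x$, the quotient
\[
C(t_0)=\Ginf\backslash\{t>t_0\}
\]
is the product of $(t_0,\infty)$ with a compact manifold. The measure $\omega^2$ is a constant multiple of $t^{-2}dt\,d\theta\,dx_1dx_2$, the vector field $t\partial_t$ has length one, and
\[
\Delta t=0,\qquad \Delta\log t=-1 .
\]
For large $c$, the set $C(t_0)$ is covered by the Siegel set
\[
\Sie_c=\{z\in\HH^2:\ |x_j|\le c,\ y_j\ge 1/c,\ 1/c\le y_1/y_2\le c\}.
\]

Every cusp has the form $\gamma\infty$ with $\gamma\in\sMatrix{\fb}{(\fa\fb)^{-1}}{\fa\fb}{\fb^{-1}}\cap\SL_2(K)$ for some ideal $\fb$. Then $\gamma^{-1}\Ga\gamma=\Gamma_{\fa\fb^2}$, and
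\begin{equation}\label{transport}
L_m(\fa\fb^2)\longrightarrow L_m(\fa),\qquad A\longmapsto N(\fb)^{-1}\gamma A\gamma'^\top
\end{equation}
is a bijection. Indeed, the form $\mathbf v\mapsto\mathbf vA\mathbf v'^\top$ is integer valued on $\fc_1\oplus\fc_2$ exactly if $aN(\fc_1),bN(\fc_2)\in\Z$ and $\lambda\fc_1'\fc_2\subset\fd^{-1}$, and we have $(\OK\oplus\fa^{-1})\gamma=\fb\oplus(\fa\fb)^{-1}$. Hence every sum $\sum_{A\in L_m(\fa)}f(g(A,z))$ is $\Ga$ invariant, and its pullback by $\gamma$ is the corresponding sum for $\fa\fb^2$. Since $\fa$ is arbitrary, we only ever have to consider the cusp~$\infty$.

By classical reduction theory, $X$ is the union of a compact set and finitely many disjoint cusp neighborhoods, each identified in this way with some $C(t_0)$ (cf.~\cite[Chapter~I]{vdG}).

The Hirzebruch compactification $\overline X$ adds a normal crossing divisor $E$ (cf.~\cite[Chapter~II]{vdG}). Its components $S_\alpha$ over $\infty$ are labeled by certain totally positive $\alpha\in\fa^{-1}$, taken modulo $\varepsilon_0^2$. Near each of their points there are coordinates $(u,v)$ with
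\begin{equation}\label{chart}
2\pi iz_1=\alpha\log u+\beta\log v,\qquad 2\pi iz_2=\alpha'\log u+\beta'\log v .
\end{equation}
Here $(\alpha,\beta)$ is a totally positive basis of $\fa^{-1}$, and $E$ consists of the branch $u=0$ of $S_\alpha$ and the branch $v=0$ of $S_\beta$.

\subsection{Hirzebruch--Zagier divisors}

The Hirzebruch--Zagier divisor is
\[
T=T(\fa,m)=\sum_{A\in L_m(\fa)/\pm1}\dv(p_A).
\]
The stabilizer of $\pm A$ in $\Ga/\{\pm1\}$ acts properly discontinuously on $\dv(p_A)$, which is a graph over the $z_2$ half plane. So it acts on that half plane as a Fuchsian group, with a fundamental domain $\mathcal F_A$. As in the integral formulas of \cite{Bu}, we normalize $\vol(T)=\sum_A\int_{\mathcal F_A}\eta_2$, where $A$ runs through $\Ga\backslash L_m(\fa)/\pm1$.

By \eqref{squares}, only matrices with $b=0$ contribute to $T$ when $t$ is large. There $T$ is the sum of the curves $\tr(\lambda z)=a$ with $a\in\Z$ and $\lambda$ in
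\[
\Lambda^+=\{\lambda\in\fa\fd^{-1}:\ \lambda\lambda'=-M,\ \lambda>0\}.
\]
This set consists of finitely many orbits under multiplication by $\varepsilon_0^2$. Given $w\in\R_{>0}^2$, take from each orbit the least $\lambda$ with $\tr(\lambda w)\ge0$. The Weyl vector $\rho(w)$ is the sum of the corresponding numbers $\lambda/(\varepsilon_0^2-1)$. The completed divisor $Z=Z(\fa,m)$ on $\overline X$ is the closure of $T$ plus a divisor supported on $E$, in which $S_\alpha$ has multiplicity $\tr(\rho(\alpha)\alpha)$. Here $\alpha$ stands for $(\alpha,\alpha')$. At the other cusps the multiplicities are defined by moving the cusp to $\infty$ as above.

We use the multiplicities in the form
\begin{equation}\label{ell}
\tr(\rho(w)w)=\ell(w):=\sum_{\lambda\in\Lambda^+}\min(\lambda w_1,-\lambda'w_2).
\end{equation}
This holds because the orbit of a chosen representative $\lambda$ contributes to $\ell(w)$ the amount
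\[
\sum_{n\ge1}\varepsilon_0^{-2n}\lambda w_1-\sum_{n\ge0}\varepsilon_0^{-2n}\lambda'w_2=\frac{\lambda w_1}{\varepsilon_0^2-1}+\frac{\lambda'w_2}{\varepsilon_0^{-2}-1}.
\]

\subsection{Pre-log-log Green functions}

We follow \cite[Section~1]{BBK} and \cite[Section~2.5]{Bu}. Near a point of $E$ put $L=\log(1/|uv|)$. The log-log growth forms are generated by the smooth functions off $E$ that are bounded by a power of $\log L$, and by $du/(u\log|u|)$, $dv/(v\log|v|)$ and their conjugates. If $u$ does not vanish at the point, one takes $du$ instead, and likewise for $v$. A function $f$ is \emph{pre-log-log} if $f$, $\partial f$, $\bar\partial f$ and $\partial\bar\partial f$ are log-log growth forms.

A function $G$ is a \emph{pre-log-log Green function} for $Z$ if, writing locally $Z=\sum n_i\dv(h_i)$, the function $G+\sum n_i\log|h_i|^2$ is smooth off $E$ and pre-log-log along $E$. At elliptic fixed points, smoothness is understood on $\HH^2$. The equation $dd^c[G]+\delta_Z=[dd^cG]$ then follows from the Poincar\'e--Lelong formula, because pre-log-log forms have no residues \cite[Proposition~7.6]{BKK}.

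\begin{remark}\label{criterion}
Suppose that $f=O(\log L)$, and that for $k=1,2$ every product of $k$ of the operators $u\partial_u,\bar u\partial_{\bar u},v\partial_v,\bar v\partial_{\bar v}$ sends $f$ to $O(L^{-k})$. Then $f$ is pre-log-log. To see this, expand its differentials in $du/u$, $dv/v$ and their conjugates, and use $1+|\log|u||+|\log|v||\ll L$.
\end{remark}

\subsection{Tools from analysis}

Besides the maximum principle, the Poincar\'e inequality on a ball and the Riesz--Thorin theorem, we use the following textbook facts.

\emph{Interior regularity.} Let $B'\Subset B\Subset\HH^2$ be open and let $\kappa$ range over a bounded subset of $\C$. If $f\in L^1(B)$ and the distribution $(\Delta-\kappa)f$ is smooth, then $f$ is smooth, and for each $k\ge0$
\begin{equation}\label{elliptic}
\|f\|_{C^k(B')}\ll\|f\|_{L^1(B)}+\|(\Delta-\kappa)f\|_{C^k(B)} .
\end{equation}

\emph{The heat semigroup} (cf.~\cite{Gr}). The heat kernel of $\HH^2$ is positive, symmetric, invariant under isometries and of total mass one. The associated operators $P_\tau$, $\tau>0$, act on $\Ga$ invariant functions, preserve their integrals over $X$, and are contractions of each $L^p(X)$. On $L^2(X)$ we have $P_\tau=e^{\tau\Delta}$, where $\Delta$ is the Friedrichs extension from $C_c^\infty(X)$. (Elliptic fixed points can be avoided by passing to a subgroup of finite index.) If $\kappa>0$ and $\phi$ is a smooth function on $\HH^2$ with $\phi$ and $\Delta\phi$ bounded, then
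\begin{equation}\label{resolvent}
\phi=\int_0^\infty e^{-\kappa\tau}P_\tau(\kappa-\Delta)\phi\,d\tau .
\end{equation}
Indeed, the difference of the two sides is a bounded solution of $\Delta f=\kappa f$, and such a solution vanishes when the heat kernel has mass one \cite[Chapter~8]{Gr}.

\section{Regularization of automorphic Green functions}\label{sec-reg}

\begin{definition}
Let $Q_{s-1}$ be the Legendre function of the second kind. For $\Re(s)>1$ and $z\notin T$ put
\[
\Phi(\fa,m,s,z)=\sum_{A\in L_m(\fa)}Q_{s-1}(1+2g(A,z)).
\]
The automorphic Green function $\Phi=\Phi(\fa,m,z)$ is the constant term at $s=1$ of the meromorphic continuation of this series.
\end{definition}

Both the convergence and the continuation are proved in this section.

\subsection{The smooth leading term}

The hypergeometric series of the Legendre function reads
\begin{equation}\label{hyper}
Q_{s-1}(1+2g)=\sum_{n\ge0}\frac{\Gamma(s+n)^2}{2\,n!\,\Gamma(2s+n)}(1+g)^{-s-n}.
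\end{equation}
Only its first term will need regularization, so we begin with
\[
\Psi(s)=\Psi(s,z)=\sum_{A\in L_m(\fa)}(1+g(A,z))^{-s}.
\]

\begin{lemma}\label{lem-count}
For $\Re(s)>1$ the series $\Psi(s,z)$ converges locally uniformly, together with all its derivatives. For $\sigma>1$ and $\epsilon>0$ we have $\|\Psi(\sigma)\|_{4/3}\ll_{\sigma,\epsilon}m^{1+\epsilon}$.
\end{lemma}

\begin{proof}
We may assume $\epsilon<\sigma-1$. Let $z\in\Sie_c$ and $r\ge1$, and put $R=\sqrt{mr}$. We count the $A$ with $1+g(A,z)\le r$. By \eqref{squares} they satisfy
\[
|b|,\ |\lambda|,\ |\lambda'|\ll R,\qquad |a|\ll R\sqrt t .
\]
Suppose $ab\ne0$. There are $O(R^2)$ choices for $\lambda$. Each determines the nonzero integer $a\cdot b/N(\fa)=O(R^2)$, so the divisor bound leaves $O(R^{2\epsilon})$ choices for $(a,b)$. Suppose $ab=0$. There are $O(R\sqrt t)$ choices for $(a,b)$. Since $\lambda\lambda'=-M$, each of the $O(R)$ possible traces allows at most two $\lambda$.

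In total there are $O((mr)^{1+\epsilon}\sqrt t)$ matrices. Summing over dyadic ranges of $1+g$ gives $\Psi(\sigma,z)\ll m^{1+\epsilon}\sqrt t$ on $\Sie_c$. Together with \eqref{transport} and $\int_1^\infty t^{2/3}t^{-2}dt<\infty$ this proves the norm bound.

The right side of \eqref{squares} is a positive definite quadratic form in $A$ which depends smoothly on $z$. So for $z$ near $z_0$ we have $1+g(A,z)\asymp1+g(A,z_0)$, and each derivative of $g$ is $O(1+g)$, uniformly in $A$. The first assertion follows.
\end{proof}

We work in $L^{4/3}$ because $\sqrt t$ just fails to be square integrable.

\begin{lemma}\label{lem-unfold}
The volume of $T$ is finite, and for $f\in L^1(0,\infty)$ we have, with absolute convergence,
\[
\int_X\sum_{A\in L_m(\fa)}f(g(A,z))\,\omega^2=4\vol(T)\int_0^\infty f(g)\,dg .
\]
\end{lemma}

\begin{proof}
It suffices to treat $f\ge0$. The orbit of the pair $\pm A$ unfolds to $2\int_{\HH\times\mathcal F_A}f(g(A,z))\,2\eta_1\eta_2$. For fixed $z_2$, the set $\{z_1:g\le r\}$ is a hyperbolic disc of $\eta_1$ measure $r$. Hence the integral over $z_1$ is $\int_0^\infty f$, and the formula follows. For $f=(1+g)^{-2}$ the left side is finite by Lemma~\ref{lem-count}.
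\end{proof}

Let $\Pi f$ denote the mean value of $f$ over $X$. The lemma gives
\begin{equation}\label{mean}
\Pi\Psi(s)=\frac{2q_m}{s-1}\qquad\text{with}\quad q_m:=\frac{2\vol(T)}{\vol(X)} .
\end{equation}

\subsection{The spectral gap}

The next lemma is well known. We include its short proof.

\begin{lemma}\label{lem-gap}
There is a $\delta>0$ such that $\|(P_\tau-\Pi)f\|_{4/3}\le\sqrt2\,e^{-\delta\tau}\|f\|_{4/3}$ for all $\tau>0$ and $f\in L^{4/3}(X)$.
\end{lemma}

\begin{proof}
Fix a smooth function $\chi$ on $X$ which is supported in the cusp neighborhoods and equals $1$ outside a compact set. Fix a ball $B\subset\HH^2$ whose image contains the support of $1-\chi$. For real $f\in C_c^\infty(X)$, the Poincar\'e inequality on $B$ provides a constant $f_B$ with $\|f-f_B\|_{L^2(B)}\ll\|df\|_2$. Hence the bounded function $h=\chi\cdot(f-f_B)$ satisfies $\|dh\|_2\ll\|df\|_2$. In each cusp, integration by parts gives
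\[
\int_{t_0}^\infty h^2\,\frac{dt}{t^2}=2\int_{t_0}^\infty h\cdot t\partial_th\,\frac{dt}{t^2},
\]
so $\|h\|_2\le2\|dh\|_2$ by the Cauchy--Schwarz inequality. Altogether $\|f-\Pi f\|_2\le\|f-f_B\|_2\ll\|df\|_2$.

By the spectral theorem, $P_\tau-\Pi$ therefore has norm at most $e^{-2\delta\tau}$ on $L^2(X)$ for some $\delta>0$. On $L^1(X)$ its norm is at most $2$. The Riesz--Thorin theorem bounds the norm on $L^{4/3}(X)$ by the geometric mean of the two.
\end{proof}

\subsection{The regularized Green function}

Let $r_s(g)$ be the sum of the terms with $n\ge1$ in \eqref{hyper}. Then
\begin{equation}\label{r1}
r_1(g)=\frac12\log\Big(1+\frac1g\Big)-\frac1{2(1+g)}\ge0,\qquad \int_0^\infty r_1(g)\,dg=\Big[\frac g2\log\Big(1+\frac1g\Big)\Big]_0^\infty=\frac12 .
\end{equation}

\begin{proposition}\label{prop-reg}
For $z\notin T$ the series $\Phi(\fa,m,s,z)$ converges for $\Re(s)>1$ and continues meromorphically to a neighborhood of $s=1$, with polar part $q_m/(s-1)$. Its constant term is
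\begin{equation}\label{formula}
\Phi=-2q_m+\frac12W+\sum_{A\in L_m(\fa)}r_1(g(A,\cdot)),\qquad W=\int_0^\infty(P_\tau-\Pi)\Psi(2)\,d\tau .
\end{equation}
The function $\Phi$ is integrable over $X$. If $h$ is a local equation of $T$ in $\HH^2$, then $\Phi+\log|h|^2$ is smooth. Off $T$ we have $\Delta\Phi=q_m$.
\end{proposition}

\begin{proof}
By \eqref{radial} we have
\begin{equation}\label{recursion}
(s(s-1)-\Delta)(1+g)^{-s}=s^2(1+g)^{-s-1}.
\end{equation}
For real $s>1$ we apply \eqref{resolvent} to $(1+g)^{-s}$ and sum over $A$. All terms are positive, so
\[
\Psi(s)=s^2\int_0^\infty e^{-s(s-1)\tau}P_\tau\Psi(s+1)\,d\tau .
\]
In view of \eqref{mean} this says
\[
\Psi(s)=\frac{2q_m}{s-1}+W(s),\qquad W(s):=s^2\int_0^\infty e^{-s(s-1)\tau}(P_\tau-\Pi)\Psi(s+1)\,d\tau .
\]
By Lemma~\ref{lem-count} and dominated convergence, $s\mapsto\Psi(s+1)\in L^{4/3}(X)$ is holomorphic for $\Re(s)>0$. By Lemma~\ref{lem-gap}, $s\mapsto W(s)\in L^{4/3}(X)$ is then holomorphic on a small disc around $1$, and $W(1)=W$.

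To pass to pointwise values, note that \eqref{recursion} gives
\begin{equation}\label{W-eq}
(\Delta-s(s-1))W(s)=2q_ms-s^2\Psi(s+1)
\end{equation}
for real $s>1$. By the identity theorem this holds on the whole disc in the sense of distributions. By \eqref{elliptic}, $W(s)$ is smooth, with local $C^1$ bounds that are locally uniform in $s$. Its averages over small balls around $z$ are holomorphic in $s$ and converge locally uniformly to its value at $z$. So this value is holomorphic in $s$ as well.

Now write
\[
\Phi(\fa,m,s,z)=\frac{\Gamma(s)^2}{2\Gamma(2s)}\Psi(s,z)+\sum_{A\in L_m(\fa)}r_s(g(A,z)).
\]
The function $r_s(g)$ is $(1+g)^{-s-1}$ times a power series in $(1+g)^{-1}$ with radius of convergence one. Locally in $z$, all but finitely many $A$ have $g\ge1$. By Lemma~\ref{lem-count} and its proof, the sum over those $A$ converges locally uniformly with all derivatives for $\Re(s)>0$. This gives the convergence and the continuation. Since $\Gamma(s)^2/(2\Gamma(2s))=\frac12-(s-1)+O((s-1)^2)$, we obtain the polar part and \eqref{formula}.

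Integrability follows from $W\in L^{4/3}(X)$, Lemma~\ref{lem-unfold} and \eqref{r1}. By \eqref{r1}, the pair $\pm A$ contributes $-\log|p_A|^2$ plus a smooth function, which gives the singularity along $T$. Finally, $\Delta W=2q_m-\Psi(2)$ by \eqref{W-eq} and $\Delta r_1(g)=\frac12(1+g)^{-2}$ by \eqref{radial}. Hence $\Delta\Phi=q_m$.
\end{proof}

\section{Behavior at the cusps}\label{sec-cusp}

We fix $m$. Let $t_0>1$ be so large that $C(t_0)$ embeds into $X$ and meets only the components of $T$ with $b=0$.

\subsection{Local Borcherds product}

We only need the logarithm of the squared absolute value of the local Borcherds product, namely
\[
U(z)=\sum_{\lambda\in\Lambda^+}\log|e(\lambda z_1)-e(-\lambda'z_2)|^2 .
\]

\begin{proposition}\label{prop-U}
The function $U$ is $\Ginf$ invariant and has the following properties.
\begin{enumerate}
\item If $h$ is a local equation of $T$ in $C(t_0)$, then $U-\log|h|^2$ is pluriharmonic.
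\item Near each point of $E$ over $\infty$, the closure of $T$ has a local equation $h$ such that, in the coordinates \eqref{chart},
\[
U=\ell(\alpha)\log|u|^2+\ell(\beta)\log|v|^2+\log|h|^2 .
\]
\item The function $U$ is integrable over $C(t_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On a compact subset of $\HH^2$, all but finitely many summands are pluriharmonic and $O(\min(\lambda,1/\lambda))$. As $\Lambda^+$ is a finite union of geometric progressions, their sum converges uniformly. Units permute the summands. A translation by $\mu\in\fa^{-1}$ multiplies both exponentials by the same number of modulus one, because $\tr(\lambda\mu)\in\Z$. So $U$ is invariant. The difference of the exponentials equals $e(-\lambda'z_2)(e(\tr(\lambda z))-1)$, which proves (1).

For (2), put $k=\tr(\lambda\alpha)$ and $l=\tr(\lambda\beta)$. These are integers, not both zero. The two exponentials are $u^{\lambda\alpha}v^{\lambda\beta}$ and $u^{-\lambda'\alpha'}v^{-\lambda'\beta'}$. Extracting the smaller power of each variable, we get
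\[
|e(\lambda z_1)-e(-\lambda'z_2)|=|u|^{\min(\lambda\alpha,-\lambda'\alpha')}\,|v|^{\min(\lambda\beta,-\lambda'\beta')}\,|h_\lambda|,\qquad h_\lambda=u^{k_+}v^{l_+}-u^{k_-}v^{l_-},
\]
where $n_\pm=\max(\pm n,0)$. The polynomial $h_\lambda$ is divisible by neither $u$ nor $v$. As $\lambda$ tends to $0$ or $\infty$, the integers $k$ and $l$ eventually have the same sign, and $|k|\asymp|l|\asymp\max(\lambda,1/\lambda)$. Then $h_\lambda=\pm(1-u^{|k|}v^{|l|})$. In a small neighborhood of a point of $E$ one coordinate is small and the other is bounded, so $|u|^{|k|}|v|^{|l|}\le2^{-|k|}$ there for all these $\lambda$. With suitable signs, $h=\prod_\lambda(\pm h_\lambda)$ therefore converges normally. Its divisor contains no branch of $E$ and agrees with $T$ off $E$, so it is the closure of $T$. Summing the exponents of $|u|$ and $|v|$ gives (2).

By (1), (2) and compactness, $U$ is bounded above on $C(t_0)$. For (3) it is thus enough to show that its integral is not $-\infty$. The character $e(\tr(\lambda x))$ of the torus $\R^2/\fa^{-1}$ is nontrivial. By Jensen's formula, the summand of index $\lambda$ has the mean value
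\[
\log\max\big(|e(\lambda z_1)|^2,|e(-\lambda'z_2)|^2\big)=-4\pi\min(\lambda y_1,-\lambda'y_2)
\]
over this torus. So $U$ has the mean value $-4\pi\ell(y)$. Since $\ell$ is monotone and homogeneous of degree one, this is $O(\sqrt t)$ for $y_1\asymp y_2$, and hence integrable against $t^{-2}dt$.
\end{proof}

\subsection{Growth analysis}

The following lemma takes the place of the Fourier expansion.

\begin{lemma}\label{lem-max}
Let $F$ be a real integrable function on $C(t_0)$ with $\Delta F=0$. Then $F$ is bounded as $t\to\infty$. On each $\Sie_c$, its partial derivatives of order $k$ in $x_1,x_2,y_1,y_2$ are $O(t^{-k/2})$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $\Sie_c$ covers $C(t_0)$. Let $z\in\Sie_c$ with $t=t(z)>4t_0$. The bidisc $B_z=\{w:|w_j-z_j|<y_j/2\}$ is the image of $B_{(i,i)}$ under the isometry $w_j\mapsto x_j+y_jw_j$. Since $y_j\asymp\sqrt t$, estimate \eqref{elliptic} gives, for each derivative $\partial^k$ of order $k\ge0$,
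\begin{equation}\label{local}
t^{k/2}|\partial^kF(z)|\ll\int_{B_z}|F|\,\omega^2 .
\end{equation}
An orbit of $\Ginf$ meets $B_z$ in $O(t)$ points, as there are $O(1)$ possible units and $O(t)$ possible translations for each of them. Hence
\[
|F(z)|\ll t\int_{C(t/4)}|F|\,\omega^2=o(t).
\]

Fix $t_1>t_0$ and $\epsilon>0$. The functions $\pm F-\epsilon t$ are harmonic, and they are negative on $t=t_2$ for all large $t_2$. The maximum principle on the compact sets $\Ginf\backslash\{t_1\le t\le t_2\}$ yields
\[
|F|\le\epsilon t+\max_{t=t_1}|F|\qquad\text{for } t\ge t_1 .
\]
Letting $\epsilon\to0$ shows that $F$ is bounded there. The volume of $B_z$ does not depend on $z$, so \eqref{local} now bounds the derivatives.
\end{proof}

\begin{theorem}\label{thm-green}
The divisor $Z(\fa,m)$ on $\overline{X(\fa)}$ has $\Phi(\fa,m,z)$ as a pre-log-log Green function. Near the cusp $\infty$ we have
\[
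\Phi(\fa,m,z)+U(z)=-q_m\log(y_1y_2)+O(1).
\]
\end{theorem}

\begin{proof}
Away from $E$ the claim is contained in Proposition~\ref{prop-reg}. By \eqref{transport} it remains to consider the points over $\infty$. On $C(t_0)$ put
\[
F=\Phi+U+q_m\log t .
\]
By Propositions~\ref{prop-reg} and~\ref{prop-U}, the singularities along $T$ cancel, $F$ is integrable, and $\Delta F=q_m+0-q_m=0$. So Lemma~\ref{lem-max} applies to $F$, and the displayed formula follows. Moreover, on each Siegel set the derivatives of order $k\ge1$ of $f=\Phi+U=F-q_m\log t$ are $O(t^{-k/2})$.

Consider a small neighborhood of a point of $E$, and choose the arguments of $u$ and $v$ in $[-\pi,\pi]$. By \eqref{chart}, $x$ is bounded and $y_1\asymp y_2\asymp L=\log(1/|uv|)$. So $z$ stays in a Siegel set, and $\sqrt t\asymp L$. The operator $u\partial_u=(\alpha\partial_{z_1}+\alpha'\partial_{z_2})/(2\pi i)$ has constant coefficients in $z$, and so do $v\partial_v$ and the conjugate operators. Hence $f$ is pre-log-log by Remark~\ref{criterion}. Finally, by Proposition~\ref{prop-U}(2),
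\[
f=\Phi+\ell(\alpha)\log|u|^2+\ell(\beta)\log|v|^2+\log|h|^2,
\]
and by \eqref{ell} we have locally $Z=\ell(\alpha)\dv(u)+\ell(\beta)\dv(v)+\dv(h)$.
\end{proof}

\section{Integrals and the generating series}\label{sec-int}

\begin{theorem}\label{thm-int}
For all $m\in\N$ and $\epsilon>0$ we have
\[
\int_{X(\fa)}\Phi(\fa,m,z)\,\omega^2=-2\vol(T(\fa,m))\qquad\text{and}\qquad\int_{X(\fa)}|\Phi(\fa,m,z)|\,\omega^2\ll_\epsilon m^{1+\epsilon}.
\]
\end{theorem}

\begin{proof}
We integrate the three terms of \eqref{formula}. The constant contributes $-4\vol(T)$. The function $W$ has mean value zero. The sum over $A$ is nonnegative and contributes $2\vol(T)$ by Lemma~\ref{lem-unfold} and \eqref{r1}. This proves the identity and shows that
\[
\|\Phi\|_1\le6\vol(T)+\tfrac12\|W\|_1 .
\]
We have $4\vol(T)=\|\Psi(2)\|_1$ by Lemma~\ref{lem-unfold}, and $\|W\|_{4/3}\le\sqrt2\,\delta^{-1}\|\Psi(2)\|_{4/3}$ by Lemma~\ref{lem-gap}, where $\delta$ depends only on $X$. As $X$ has finite volume, Lemma~\ref{lem-count} gives $\|\Phi\|_1\ll\|\Psi(2)\|_{4/3}\ll_\epsilon m^{1+\epsilon}$.
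\end{proof}

\begin{corollary}\label{cor-series}
Let $\xi\in\C$ with $|\xi|<1$. The series $\sum_{m\ge1}\Phi(\fa,m,z)\xi^m$ converges absolutely, both almost everywhere and in $L^1(X(\fa))$. Its integral over $X(\fa)$ equals $-2\sum_{m\ge1}\vol(T(\fa,m))\xi^m$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-int} and monotone convergence, the function $\sum_m|\Phi(\fa,m,z)\xi^m|$ has integral $\ll\sum_m m^2|\xi|^m<\infty$. So it is finite almost everywhere, and dominated convergence permits termwise integration.
\end{proof}

\end{document}
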